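\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb}

\newcommand{\oA}{{\overline A}}
\newcommand{\oB}{{\overline B}}
\newcommand{\oC}{{\overline C}}
\newcommand{\oF}{{\overline F}}
\newcommand{\oG}{{\overline G}}
\newcommand{\seq}{\subseteq}
\newcommand{\stm}{\setminus}
\newcommand{\est}{\varnothing}
\newcommand{\division}[1]{\smallskip\noindent #1.\,}

\theoremstyle{plain}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{theirtheorem}{Theorem}
\renewcommand{\thetheirtheorem}{\Alph{theirtheorem}}

\title[A short proof of the structure theorem for critical pairs]
  {Critical pairs in abelian groups: \break
   a short proof of Lev's structure theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Critical pairs, sumset, Kemperman's theorem, Dyson transform}

\begin{document}
\baselineskip 16pt

\begin{abstract}
Lev deduced from Kemperman's structure theorem a dual classification of the
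pairs of finite subsets of an abelian group with $|A+B|\le|A|+|B|-1$. We give
a short proof of Lev's theorem, in full generality, from Kneser's inequality
alone. The key fact is that the sums lost under a Dyson transform of such a
pair all lie in one coset of the period of the sums that remain. Kemperman's
theorem follows as a corollary.
\end{abstract}

\maketitle

\section{Overview of the paper}\label{s:overview}

Let $A$ and $B$ be finite, non-empty subsets of an abelian group $G$, and
write $A+B:=\{a+b\colon a\in A,\,b\in B\}$. The pairs with
\begin{equation}\label{e:crit}
  |A+B|\le|A|+|B|-1
\end{equation}
were described recursively by Kemperman \cite{b:k}, in terms of four families
of \emph{elementary pairs}. His description locates an elementary pair inside
two cosets of a subgroup. Lev \cite[Theorem~2]{b:l} found a dual description,
in which the elementary pair is the image of $(A,B)$ in a quotient group.

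Lev's argument takes Kemperman's theorem as its starting point. Here we prove
Lev's theorem directly, and the only result used without proof is Kneser's
inequality.

The argument runs as follows. The Dyson transform replaces $(A,B)$ by
$(A\cup B,A\cap B)$. A short count shows that if this makes the sumset
smaller, then $A+B$ consists of full cosets of some subgroup and a part of
one more coset. A second count transfers such a structure from $A+B$ to $A$
and $B$. If, on the other hand, no transform loses any sums, then repeated
transforms lead straight to an arithmetic progression.

Section~\ref{s:prelim} recalls Kneser's inequality and the language of trios.
Section~\ref{s:lev} states Lev's theorem and reviews the earlier proofs. The
three steps of our argument are formulated in Section~\ref{s:summary} and
carried out in Section~\ref{s:proofs}. The Appendix recovers Kemperman's
original theorem.

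\section{Preliminaries: Kneser's theorem and trios}\label{s:prelim}

The \emph{period} of $X\seq G$ is the subgroup
$\pi(X):=\{g\in G\colon X+g=X\}$. The set $X$ is \emph{aperiodic} if
$\pi(X)=\{0\}$, and \emph{periodic} otherwise. For a subgroup $H$, we call $X$
\emph{$H$-periodic} if it is a union, possibly empty, of $H$-cosets. When $H$
is clear from the context, $\overline X$ is the image of $X$ in $\oG:=G/H$.

\begin{theirtheorem}[Kneser \cite{b:kn1,b:kn2}]\label{t:kneser}
If $X,Y\seq G$ are finite and non-empty, and $K=\pi(X+Y)$, then
  $$ |X+Y|\ge|X+K|+|Y+K|-|K|. $$
\end{theirtheorem}

By the \emph{pigeonhole principle} we mean the following remark. If $X$ and
$Y$ lie in cosets $\alpha$ and $\beta$ of a finite subgroup $H$, and some
$g\in\alpha+\beta$ is not in $X+Y$, then $|X|+|Y|\le|H|$. Indeed, $X$ and
$g-Y$ are disjoint subsets of $\alpha$.

We call $X$ \emph{quasi-periodic} if there are a finite, non-zero, proper
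subgroup $H<G$ and an $H$-coset $\gamma$ such that $X\stm\gamma$ is
$H$-periodic. Unlike some authors, we allow $X\stm\gamma$ to be empty. This
property is preserved by translation, negation, and complementation.

For $d\in G\stm\{0\}$ put
  $$ \partial_dX:=\{x\in X\colon x+d\notin X\}. $$
In each $\langle d\rangle$-coset that it does not fill, a finite set $X$
breaks into maximal progressions with difference $d$, and each of them ends
at a point of $\partial_dX$. Hence:
\begin{itemize}
\item[(P)] if $X$ is finite, $x\in X$, and $\partial_dX\seq\{x\}$, then
  $X\cap(x+\langle d\rangle)$ is an arithmetic progression with difference
  $d$, and the rest of $X$ is $\langle d\rangle$-periodic.
\end{itemize}
Single points and finite $\langle d\rangle$-cosets count as progressions.

Following Boothby, DeVos, and Montejano \cite{b:bdm}, we use a symmetry that
goes back to Vosper \cite{b:v}. A \emph{trio} is a triple $(A,B,C)$ of
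non-empty subsets of $G$ with $0\notin A+B+C$, such that two of its members,
say $X$ and $Y$, are finite, and the third one, $Z$, has finite complement.
Its \emph{deficiency} is
  $$ \delta(A,B,C):=|X|+|Y|-|G\stm Z|. $$
For finite $G$ this equals $|A|+|B|+|C|-|G|$, so the labelling does not
matter. Adding an element to any member raises the deficiency by one. Since
$-(X+Y)\seq G\stm Z$, any two finite members satisfy
\begin{equation}\label{e:two}
  |X+Y|\le|X|+|Y|-\delta(A,B,C).
\end{equation}
As $\pi(X+Y)\le\pi(A+B+C)$, Kneser's theorem gives
(cf.~\cite[Theorem~2]{b:gl})
\begin{equation}\label{e:kn}
  \delta(A,B,C)\le|\pi(A+B+C)|.
\end{equation}
The subgroup $\pi(A+B+C)$ is finite and proper, because $A+B+C$ is non-empty
and has a finite, non-empty complement.

\section{Introduction: Lev's theorem}\label{s:lev}

Let $\nu_c(A,B):=|A\cap(c-B)|$ be the number of representations of $c$ in
$A+B$, and let $\mu(A,B)$ be its minimum over $c\in A+B$. Along with
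\eqref{e:crit}, one imposes Kemperman's condition
\begin{equation}\label{e:kem}
  \pi(A+B)=\{0\}\quad\text{or}\quad\mu(A,B)=1.
\end{equation}

A pair $(A,B)$ of finite, non-empty sets is \emph{elementary} if, after
translating $A$ and $B$ independently, it has one of the following forms.
\begin{itemize}
\item[(I)] One of $A$ and $B$ is a singleton.
\item[(II)] Both sets are arithmetic progressions with the same difference,
  whose order is at least $|A|+|B|-1$.
\item[(III)] The sets $A$ and $-B$ have at least two elements each, their
  union is a subgroup, and their intersection is $\{0\}$. No $c\ne0$ has
  $\nu_c(A,B)=1$.
\item[(IV)] The sets $A$ and $-B$ are aperiodic and partition a subgroup, and
  $\mu(A,B)\ge2$.
\end{itemize}

Every elementary pair satisfies \eqref{e:kem} and attains equality in
\eqref{e:crit}. This is clear for type (I), and also for type (II), where the
first term of $A+B$ is uniquely represented. For the other two types, let $H$
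be the subgroup $A\cup(-B)$. In type (III) we have $|A|+|B|=|H|+1$, so
$A+B=H$, while $\nu_0(A,B)=1$. In type (IV) we have $|A|+|B|=|H|$, and $h\in H$
is missing from $A+B$ exactly when $A-h=A$. Thus $A+B=H\stm\{0\}$, which is
aperiodic.

\begin{theirtheorem}[Lev, {\cite[Theorem~2]{b:l}}]\label{t:lev}
Finite, non-empty subsets $A$ and $B$ of an abelian group $G$ satisfy
\eqref{e:crit} and \eqref{e:kem} if and only if $(A,B)$ is elementary, or
there are a finite, non-zero, proper subgroup $H<G$ and non-empty sets
$A_0\seq A$ and $B_0\seq B$ with the following properties:
\begin{itemize}
\item[(i)] $A_0$ and $B_0$ each lie in one $H$-coset,
  $|A_0+B_0|=|A_0|+|B_0|-1$, and $(A_0,B_0)$ satisfies \eqref{e:kem};
\item[(ii)] $A\stm A_0$ and $B\stm B_0$ are $H$-periodic;
\item[(iii)] $(\oA,\oB)$ is an elementary pair in $G/H$, and the element
  $A_0+B_0+H$ of $G/H$ has exactly one representation in $\oA+\oB$.
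\end{itemize}
\end{theirtheorem}

The proof in \cite{b:l} passes from Kemperman's theorem, which is the subject
of the long paper \cite{b:k}, to an approximate top-down statement, and from
there to Theorem~\ref{t:lev}. Grynkiewicz has reworked and extended
Kemperman's theory in \cite{b:g1,b:g2} and in the book \cite{b:g3}. Hamidoune
\cite{b:h} proved Kemperman's theorem by the isoperimetric method, using
atoms, hyper-atoms, and a consequence of Menger's theorem.

The closest work to ours, and the simplest earlier proof known to us, is that
of Boothby, DeVos, and Montejano \cite{b:bdm}. They derive a version of
Theorem~\ref{t:lev} for trios from Kneser's theorem. Their induction rests on a
purification procedure for trios and on a series of stability lemmas for sets
that are close to a progression of cosets (near sequences and fringed
sequences). The proof below needs neither purification nor these lemmas.

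\section{Summary of results}\label{s:summary}

The saving comes from our first proposition. It yields exact
quasi-periodicity as soon as a transform loses a sum, so there is no
approximate structure to be repaired later. Note that
$(A\cup B)+(A\cap B)\seq A+B$ for all $A$ and $B$.

\begin{proposition}\label{p:dyson}
Let $A,B\seq G$ be finite sets satisfying \eqref{e:crit}, with
$A\cap B\ne\est$. If $(A\cup B)+(A\cap B)\ne A+B$, then $A+B$ is
quasi-periodic.
\end{proposition}

Suppose that $(A,B)$ satisfies \eqref{e:crit}, and that $A+B$ is aperiodic and
different from $G$. Put $C:=G\stm(-(A+B))$. We call the trio $(A,B,C)$, and
each of its permutations, \emph{tight}. By Kneser's theorem
$|A+B|=|A|+|B|-1$, so a tight trio has deficiency $1$. All its members are
aperiodic. It is also \emph{maximal}, meaning that no member can be enlarged
while $0$ stays outside the sum. This is clear for $C$. Such an enlargement of
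$A$ or $B$ would leave $A+B$ unchanged, contrary to Kneser's theorem.

Let $H<G$ be a finite, proper subgroup. An \emph{$H$-triangle} of a trio
$(A,B,C)$ is a triple $(\alpha,\beta,\gamma)$ of $H$-cosets that meet $A$, $B$,
and $C$, respectively, and add up to zero in $G/H$. The trio \emph{splits
along} $H$ if it has at most one $H$-triangle; this term is used only for
finite, proper $H$. Every trio splits along $\{0\}$. We call it
\emph{primitive} if it splits along no other subgroup.

In a tight trio, if a coset $\alpha$ meets $A$ but is not the first entry of a
triangle, then $0\notin\alpha+B+C$, and so $\alpha\seq A$ by maximality. The
same applies to $B$ and $C$. Since $A$ is aperiodic, we obtain:
\begin{itemize}
\item[(S)] if a tight trio $(A,B,C)$ splits along $H\ne\{0\}$, then it has
  exactly one $H$-triangle $(\alpha,\beta,\gamma)$, and the sets
  $A\stm\alpha$, $B\stm\beta$, and $C\stm\gamma$ are $H$-periodic.
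\end{itemize}

\begin{proposition}\label{p:prim}
If $(A,B,C)$ is a primitive tight trio with $A$ and $B$ finite, then $(A,B)$
is elementary.
\end{proposition}

\begin{proposition}\label{p:top}
Let $(A,B,C)$ be a tight trio with $A$ and $B$ finite. If it splits along
$H_0$, then it splits along a subgroup $H\ge H_0$ such that $(\oA,\oB)$ is
elementary in $G/H$.
\end{proposition}

Proposition~\ref{p:top} with $H_0=\{0\}$ gives Theorem~\ref{t:lev} for
aperiodic sumsets. The case $\mu(A,B)=1$ follows from the same proposition,
applied in $G\oplus\mathbb Z/2\mathbb Z$.

Several ideas used here are due to others. The plan of first showing that the
sumset is quasi-periodic or a progression, and then returning to the summands,
is Kemperman's; see \cite[Theorem~2.1]{b:k}. Induction on the Dyson transform
is classical, and is also the strategy of \cite{b:g2}. The four slices of $A$
and $B$ counted in the proof of Proposition~\ref{p:dyson} appear in DeVos's
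proof of Kneser's theorem \cite{b:d}, and similar counts occur in
\cite{b:g2,b:gl}. Lemma~\ref{l:transfer} below is of a known kind (compare
\cite{b:k,b:g2} and \cite[Section~5]{b:gr}), and the argument for its part (b)
is the one used in \cite{b:l,b:h,b:bdm}. Enlarging the subgroup until the
quotient pair is elementary follows \cite{b:l}. Our contribution is the short
route through Propositions~\ref{p:dyson}--\ref{p:top}.

\section{Proofs}\label{s:proofs}

\begin{proof}[Proof of Proposition~\ref{p:dyson}]
Write $S:=A+B$, $U:=A\cup B$, and $P:=U+(A\cap B)$, and put
  $$ H:=\pi(P),\qquad r:=|S\stm P|\ge1,\qquad h:=|U+H|-|U|. $$
By Kneser's theorem,
  $$ |P|\ge|U|+h+|A\cap B|-|H|=|A|+|B|+h-|H|, $$
so \eqref{e:crit} gives $r<|H|-h$. In particular $H\ne\{0\}$. Also, $H$ is
finite and proper, since $P$ is finite, non-empty, and different from $G$.

Let $\gamma$ be an $H$-coset meeting $S\stm P$. It is disjoint from $P$, so
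$|S\cap\gamma|\le r<|H|$. Choose $a\in A$ and $b\in B$ with $a+b\in\gamma$, and
put $\alpha:=a+H$ and $\beta:=b+H$. We claim that
\begin{equation}\label{e:slices}
  |A\cap\alpha|+|B\cap\beta|\ge|H|-h.
\end{equation}
If $\alpha=\beta$, the left-hand side is at least $|U\cap\alpha|\ge|H|-h$. If
$\alpha\ne\beta$, then
  $$ \big(|A\cap\alpha|+|B\cap\beta|\big)+\big(|A\cap\beta|+|B\cap\alpha|\big)
                               \ge|U\cap(\alpha\cup\beta)|\ge2|H|-h. $$
The second bracket is at most $|H|$ by the pigeonhole principle, as
$\gamma\nsubseteq S$. This proves \eqref{e:slices}.

The set $S\cap\gamma$ contains both $(A\cap\alpha)+b$ and $a+(B\cap\beta)$.
Hence $|S\cap\gamma|\ge(|H|-h)/2>r/2$. Thus every $H$-coset that meets
$S\stm P$ contains more than half of it. There is therefore only one such
coset $\gamma$, and $S\stm\gamma=P$ is $H$-periodic.
\end{proof}

The next two lemmas carry structure from one member of a tight trio to the
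others. In both, the members may be listed in any order.

\begin{lemma}\label{l:transfer}
Let $(A,B,C)$ be a tight trio.
\begin{itemize}
\item[(a)] If $\gamma$ is a coset of a finite subgroup $H$, and $C\stm\gamma$
  is non-empty and $H$-periodic, then the trio splits along a subgroup
  containing $H$.
\item[(b)] If $|C|\ge2$ and $C$ is quasi-periodic, then the trio is not
  primitive.
\end{itemize}
\end{lemma}

\begin{proof}
(a) Put $C':=C\stm\gamma$ and $K:=\pi(A+B+C')$, so that $K$ is finite, proper,
and contains $H$. Let $\rho:=|(A+K)\stm A|+|(B+K)\stm B|$. The trio
$(A+K,B+K,C')$ has sum $A+B+C'$, so \eqref{e:kn} gives
$1+\rho-|C\cap\gamma|\le|K|$. Hence $\rho<2|K|$.

Since $0\notin A+B+C'+K$, the third entry of a $K$-triangle of $(A,B,C)$
misses $C'$, and therefore equals $\gamma+K$. Distinct $K$-triangles thus
differ in both their first and their second entries. For each $K$-triangle
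$(\alpha,\beta,\gamma+K)$ we have $\alpha+\beta\nsubseteq A+B$, whence
$|\alpha\stm A|+|\beta\stm B|\ge|K|$ by the pigeonhole principle. As
$\rho<2|K|$, there is at most one $K$-triangle.

(b) By (a) we may assume that $C$ lies in a coset of a finite, proper subgroup
$K$. Take $K$ minimal; it is non-zero since $|C|\ge2$. One of $A$ and $B$ is
finite, say $A$. Write $A_\alpha:=A\cap\alpha$ for the $K$-cosets $\alpha$ that
meet $A$. The sets $A_\alpha+C$ are disjoint, so \eqref{e:two} gives
  $$ \sum_\alpha\big(|A_\alpha+C|-|A_\alpha|\big)\le|C|-1, $$
and all terms of the sum are non-negative. If $\alpha$ is the first entry of a
$K$-triangle, then $A_\alpha+C$ does not fill its coset, so its period $L$ is
a proper subgroup of $K$. Then $C$ meets at least two $L$-cosets, and by
Kneser's theorem the corresponding term is at least $|C+L|-|L|\ge|C|/2$. So
there is at most one such $\alpha$, and it determines the triangle.
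\end{proof}

\begin{lemma}\label{l:prog}
Let $(A,B,C)$ be a primitive tight trio, and let $d\ne0$. If $|C|\ge2$ and
$|\partial_dC|\le1$, then $|\partial_dA|\le1$ and $|\partial_dB|\le1$.
\end{lemma}

\begin{proof}
Put $A':=A\cup(A+d)$ and $C':=C\stm\partial_dC$. Since $C'$ is non-empty and
$C'+d\seq C$, the triple $(A',B,C')$ is a trio. With $K:=\pi(A'+B+C')$,
inequality \eqref{e:kn} gives
  $$ |\partial_dA|\le1+|\partial_dA|-|\partial_dC|=\delta(A',B,C')\le|K|. $$
As $0\notin A+B+C'+K$, maximality yields $C'+K\seq C$. So $C$ is a
$K$-periodic set with at most one point added, and
Lemma~\ref{l:transfer}(b) forces $K=\{0\}$. The same argument applies to $B$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{p:prim}]
Assume that $(A,B)$ is not of type (I) or (IV). By Lemma~\ref{l:transfer}(b),
neither $A$ nor $B$ is quasi-periodic. It suffices to find $d\ne0$ with
\begin{equation}\label{e:goal}
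  |\partial_dA|\le1\quad\text{and}\quad|\partial_dB|\le1.
\end{equation}
Indeed, (P) then shows that $A$ and $B$ are progressions with difference $d$.
By maximality $S:=A+B$ equals $-(G\stm C)$, so it is aperiodic and has
$|A|+|B|-1$ elements. These lie in one $\langle d\rangle$-coset, so the pair
is of type (II).

\division{1} Suppose that $|C|=1$, say $S=G\stm\{g\}$. Then $|A|+|B|=|G|$,
whence $g-B=G\stm A$ and $g-A=G\stm B$. As the pair is not of type (IV), there
is $d\ne0$ with $\nu_{g-d}(A,B)=1$. But
  $$ \nu_{g-d}(A,B)=|\{a\in A\colon a+d\in g-B\}|=|\partial_dA|, $$
and likewise for $B$. This gives \eqref{e:goal}.

\division{2} Suppose that $|C|\ge2$. By Lemma~\ref{l:transfer}(b), the set $C$,
and hence also $S$, is not quasi-periodic. Among all pairs $(X,Y)$ with
  $$ X+Y=S,\qquad |X|+|Y|=|S|+1,\qquad |X|,|Y|\ge2, $$
of which $(A,B)$ is one, choose a pair with $|Y|$ least. Translating $X$ and
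$Y$ in opposite directions, we may assume that $0\in Y$. The trio $(X,Y,C)$ is
tight. It is primitive by (S), since $C$ is not quasi-periodic. By
Lemma~\ref{l:transfer}(b), $Y$ is not quasi-periodic; in particular,
$Y\stm\{0\}$ is aperiodic.

Consider any $x\in X$ with $x+Y\nsubseteq X$, and put
  $$ U:=X\cup(x+Y),\qquad I:=(X-x)\cap Y. $$
Proposition~\ref{p:dyson}, applied to $X$ and $x+Y$, gives $U+I=S$. Moreover
$|U|+|I|=|S|+1$ and $0\in I\subsetneq Y$, so $I=\{0\}$ by the choice of $Y$.
Therefore $S=U$, and
  $$ S\stm X=x+(Y\stm\{0\}). $$
Since $Y\stm\{0\}$ is aperiodic, this equality holds for at most one $x$.
Consequently $|\partial_dX|\le1$ for any $d\in Y\stm\{0\}$. Applying
Lemma~\ref{l:prog} to $(C,Y,X)$ we get $|\partial_dC|\le1$, and applying it to
$(A,B,C)$ we get \eqref{e:goal}.
\end{proof}

It remains to pass to quotients. Let $H$ be a finite, non-zero subgroup. We
say that $(A,B)$ is \emph{$H$-decomposed with residue} $(A_0,B_0)$ if $A_0$
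and $B_0$ are the non-empty intersections of $A$ and $B$ with $H$-cosets
$\alpha$ and $\beta$, the sets $A\stm A_0$ and $B\stm B_0$ are $H$-periodic,
and $\alpha+\beta$ has only one representation in $\oA+\oB$. In this situation
every representation of an element of $\alpha+\beta$ uses $A_0$ and $B_0$, and
$(A+B)\stm(\alpha+\beta)$ is $H$-periodic. Write
  $$ e(X,Y):=|X+Y|-|X|-|Y|+1. $$

\begin{lemma}\label{l:count}
If $(A,B)$ is $H$-decomposed with residue $(A_0,B_0)$, then
  $$ e(A,B)=|H|\,e(\oA,\oB)+e(A_0,B_0), $$
and $e(A,B)=0$ if and only if $e(\oA,\oB)=e(A_0,B_0)=0$. Furthermore, $A+B$ is
aperiodic if and only if $A_0+B_0$ is.
\end{lemma}

\begin{proof}
The identity follows from $|A|=(|\oA|-1)|H|+|A_0|$ and the analogous formulas
for $B$ and $A+B$. The second assertion holds because $|e(A_0,B_0)|<|H|$.
Next, $\pi(A_0+B_0)$ lies in $H$, and hence in $\pi(A+B)$. Conversely, suppose
that $A_0+B_0$ is aperiodic. Then $\alpha+\beta$ is the only coset meeting
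both $A+B$ and its complement. A translation that preserves $A+B$ must
preserve this coset, and hence $A_0+B_0$, so it is trivial.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{p:top}]
Suppose that the trio splits along $H$ and that $(\oA,\oB)$ is not elementary.
Then $|\oA|,|\oB|\ge2$, so $A$ contains an $H$-coset by (S), and $|H|\le|A|$.
It is therefore enough to show that the trio splits along a subgroup properly
containing $H$, for this step can be repeated only finitely often.

For $H=\{0\}$ this is Proposition~\ref{p:prim}, so let $H\ne\{0\}$.
Translating the three sets by elements with sum zero, we may assume that the
$H$-triangle is $(H,H,H)$. Its uniqueness gives
  $$ \oA\cap(-\oB)=\{0\}\quad\text{and}\quad
                        D:=\oC\stm\{0\}=\oG\stm(-(\oA+\oB)). $$
By (S), the sets $A\stm H$, $B\stm H$, and $C\stm H$ are the full preimages of
$\oA\stm\{0\}$, $\oB\stm\{0\}$, and $D$. If one of the last three sets is
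non-empty and periodic, then Lemma~\ref{l:transfer}(a), applied with the
preimage of its period, finishes the proof. Assume that none is. Note also
that $(A,B)$ is $H$-decomposed, so $e(\oA,\oB)=0$ by Lemma~\ref{l:count}.

\division{1} Suppose that $D\ne\est$. Then $(\oA,\oB,D)$ is a tight trio in
$\oG$. By Proposition~\ref{p:prim} it splits along a non-zero subgroup
$\oF=F/H$; let $(\alpha,\beta,\gamma)$ be its $\oF$-triangle. If
$\alpha\ne\oF$, then $\oF\seq\oA$ by (S), and so $\oB\cap\oF=\{0\}$. By (S)
again, $\beta=\oF$ and $\oB\stm\{0\}$ is periodic, which was excluded. Hence
$\alpha=\oF$. Similarly $\beta=\oF$, and so $\gamma=\oF$. Thus $D$ meets $\oF$,
which means that $D$ and $\oC$ have the same image in $G/F$. Therefore
$(A,B,C)$ splits along $F$.

\division{2} Suppose that $D=\est$. Then $\oG=\oA+\oB$ is finite,
$|\oA|+|\oB|=|\oG|+1$, and $\oA\cup(-\oB)=\oG$. As the pair is not of type
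(III), some $d\ne0$ has $|\oA\cap(d-\oB)|=1$, and then $\oA\cup(d-\oB)=\oG$.
For $x\in\oA\stm\{0\}$ we have $x\notin-\oB$, hence $x+d\notin d-\oB$, and
hence $x+d\in\oA$. Thus $\partial_d\oA\seq\{0\}$, and likewise
$\partial_d\oB\seq\{0\}$.

Let $\oF=F/H$ be the subgroup generated by $d$. If $\oF=\oG$, then (P) shows
that $(\oA,\oB)$ is of type (II); so $F$ is proper. By (P), the sets
$\oA\stm\oF$ and $-(\oB\stm\oF)$ are $\oF$-periodic. They are also disjoint, so
they meet no common $\oF$-coset. As $C\seq F$, the only $F$-triangle is
$(F,F,F)$, and the trio splits along $F$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:lev}]
We begin with sufficiency. Elementary pairs were dealt with in
Section~\ref{s:lev}. If (i)--(iii) hold, then $(A,B)$ is $H$-decomposed with
residue $(A_0,B_0)$, and $e(\oA,\oB)=e(A_0,B_0)=0$. By Lemma~\ref{l:count} we
get \eqref{e:crit}, and $A+B$ is aperiodic if $A_0+B_0$ is. If instead
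$\mu(A_0,B_0)=1$, then $\mu(A,B)=1$. So \eqref{e:kem} holds.

For necessity, assume \eqref{e:crit} and \eqref{e:kem}. We may suppose that
$G\ne\{0\}$, as otherwise the pair is of type (I).

\division{1} Suppose that $A+B$ is aperiodic, so that $(A,B)$ extends to a
tight trio. Take $H$ from Proposition~\ref{p:top}, with $H_0=\{0\}$. If
$H=\{0\}$, then $(A,B)$ is elementary. Otherwise let $(\alpha,\beta,\gamma)$ be
the $H$-triangle, and put $A_0:=A\cap\alpha$ and $B_0:=B\cap\beta$. Then (ii)
follows from (S), and (iii) from the choice of $H$ and the uniqueness of the
triangle. Lemma~\ref{l:count} now gives (i).

\division{2} Suppose that $\mu(A,B)=1$. Translate the sets so that
$A\cap(-B)=\{0\}$. Let $Z=\{0,z\}$ be a group of order two, and in $G\oplus Z$
put
  $$ A^*:=(A+Z)\stm\{z\},\qquad B^*:=(B+Z)\stm\{z\}. $$
This pair is $Z$-decomposed with residue $(\{0\},\{0\})$. By
Lemma~\ref{l:count}, its sumset is aperiodic and $e(A^*,B^*)=2e(A,B)\le0$. So
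it extends to a tight trio, and in particular $e(A,B)=0$. This trio splits
along $Z$: the only $Z$-coset meeting both $A^*+B^*$ and its complement is
$Z$, which is uniquely represented in the quotient.

Apply Proposition~\ref{p:top} with $H_0=Z$. The resulting subgroup has the
form $H^*=H\oplus Z$ with $H<G$ finite and proper. The isomorphism
$(G\oplus Z)/H^*\cong G/H$ takes the images of $A^*$ and $B^*$ to $\oA$ and
$\oB$, so $(\oA,\oB)$ is elementary. If $H=\{0\}$, we are done. Otherwise,
note that $A^*$ and $B^*$ contain $0$ but not $z$, so by (S) the
$H^*$-triangle is $(H^*,H^*,H^*)$. As in the first case, (ii) and (iii) follow,
now with $A_0:=A\cap H$ and $B_0:=B\cap H$. Finally, $\nu_0(A_0,B_0)=1$, and
$e(A_0,B_0)=0$ by Lemma~\ref{l:count}. This gives (i).
\end{proof}

\section*{Appendix: On Kemperman's form of the theorem}

Kemperman's theorem \cite[Theorem~5.1]{b:k} can be put as follows. A pair
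$(A,B)$ satisfies \eqref{e:crit} and \eqref{e:kem} if and only if it is
elementary, or it is $H$-decomposed for some finite, non-zero $H$, with an
elementary residue and with $e(\oA,\oB)=0$.

Sufficiency follows from Lemma~\ref{l:count}, as above. For necessity, let
$(A,B)$ be non-elementary. By Theorem~\ref{t:lev} and Lemma~\ref{l:count} we
have $e(A,B)=0$, and the pair is $H$-decomposed for some $H$ with a residue
$(A_0,B_0)$ satisfying \eqref{e:crit} and \eqref{e:kem}. Choose such a
decomposition with $|H|$ least, and translate so that $A_0,B_0\seq H$. If
$(A_0,B_0)$ were not elementary, then Theorem~\ref{t:lev}, applied in the group
$H$, would give an $F$-decomposition of $(A_0,B_0)$ of the same kind with
$|F|<|H|$. Then $(A,B)$ would be $F$-decomposed with the same residue, a
contradiction. So $(A_0,B_0)$ is elementary, and $e(\oA,\oB)=0$ by
Lemma~\ref{l:count}.

\end{document}
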